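\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem{cons}{Construction}

\newcommand{\F}{\mathcal{F}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Agol--Kuessner inequality with an asymptotically optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Results}

Extending work of Agol \cite{ag}, Kuessner proved the following (\cite{ku}, Theorem 1).

\medskip\noindent
{\bf Kuessner's inequality:} {\em Let $\F$ be a codimension one lamination of a compact orientable $n$-manifold $M$. Let $Q$ be a pared acylindrical piece of an essential decomposition of $\overline{M-\F}$ along hypersurfaces with amenable fundamental groups. Then, under asphericity assumptions,
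$$\|M,\partial M\|^{norm}_{\F}\ge\frac1{n+1}\|\partial Q\|.$$}

The left hand side is computed with simplices normal to $\F$, so it is at least the simplicial volume $\|M,\partial M\|$. For surfaces in hyperbolic 3-manifolds better constants are known: $1/2$ by \cite{ag}, and $0.90\ldots$ by Agol, Storm and Thurston \cite{ast}. For geodesic hypersurfaces in constant curvature there are Miyamoto's volume estimates \cite{mi}. In nonpositive curvature, Connell, Ruan and Wang \cite{crw} show that an isolated closed geodesic hypersurface forces $\|M\|>0$. For general manifolds of dimension $n\ge4$ we know of no improvement of the constant $\frac1{n+1}$.

We show that the correct constant tends to infinity with $n$, and we determine it up to a bounded additive error. Put
$$c_n=\frac1{n+1}+\frac12\sum_{k=2}^{n-1}\frac1{\min(k,n+1-k)}.$$
This sequence is increasing, with $c_3=\frac12$, $c_4=\frac7{10}$, $c_5=\frac56$ and $c_n=\log n+O(1)$.

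As in \cite{ku}, laminations are transverse or tangential to $\partial M$, and isolated leaves are replaced by foliated $I$-bundles. The metric completion $N=\overline{M-\F}$ then maps injectively to $M$. We write $\widetilde\F$ for the lift of $\F$ to the universal covering $\tM$.

\medskip\noindent
{\bf Definition (Incompressible lamination):} {\em $\F$ is incompressible if\\
(E1) each component of $N$ is $\pi_1$-injective in $M$,\\
(E2) $M$ is covered by lamination charts, each lift of which meets each leaf of $\widetilde\F$ in at most one plaque,\\
(E3) each component of $\partial\tM$ meets each leaf of $\widetilde\F$ in a connected or empty set.}

\medskip
Let $N=Q\cup R$ be a decomposition along a properly embedded hypersurface $\partial_0Q=Q\cap R$, where $Q$ is a compact smooth $n$-manifold with corners, disjoint from $\partial M$. Put $\partial_1Q=Q\cap\F$. Let $q$ be a component of the preimage of $Q$ in $\tM$. The components of the preimage of $\partial_1Q$ in $q$ are its {\em faces}, and those of $\partial_0Q$ are its {\em cusps}.

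\medskip\noindent
{\bf Definition (Acylindrical piece):} {\em $Q$ is an acylindrical piece if, for each $q$, any two distinct faces of $q$\\
(A1) have an amenable common stabilizer in $\pi_1M$,\\
(A2) meet at most one common cusp,\\
(A3) lie in distinct leaves of $\widetilde\F$.}

\begin{thm}\label{main}
Let $M$ be a compact, oriented, connected $n$-manifold, $n\ge3$. Let $\F$ be an incompressible lamination and $Q$ an acylindrical piece of $\overline{M-\F}$. Assume that the components of $\partial_0Q$ have amenable fundamental groups and that those of $\partial_1Q$ are $\pi_1$-injective in $M$. Then
$$\|M,\partial M\|\ge c_n\|\partial Q\|.$$
\end{thm}

\begin{thm}\label{sharp}
For each $n\ge5$ there are a closed, oriented, connected $n$-manifold $M$ and a closed, two-sided, $\pi_1$-injective hypersurface $F\subset M$ with $\|F\|>0$ such that distinct components of the preimage of $F$ in $\tM$ have trivial common stabilizer, and $Q=\overline{M-F}$ satisfies
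$$\|M\|\le\Big(1+\frac{16}{n-2}\Big)(c_n+2)\,\|\partial Q\|.$$
Hence the best constant in Theorem \ref{main} lies between $c_n$ and $c_n+2+o(1)$.
\end{thm}

Corollary 7 of \cite{ku} gives the next statement with the factor $\frac{n+1}2$ in place of $\frac1{2c_n}$.

\begin{cor}\label{geod}
If $F$ is a closed embedded totally geodesic hypersurface in a closed oriented negatively curved $n$-manifold $M$, $n\ge3$, then $\|F\|\le\frac1{2c_n}\|M\|\le\|M\|$.
\end{cor}

Theorem \ref{main} bounds the ordinary simplicial volume, and it needs neither asphericity nor tightness. On the other hand, incompressibility, (A2) and (A3) do not appear in the statement in \cite{ku}. They hold for closed $\pi_1$-injective hypersurfaces with $Q=N$, and for the guts of essential laminations in closed 3-manifolds; see Section \ref{special}. We do not find the exact best constant for any fixed $n$, and the manifolds in Theorem \ref{sharp} are not claimed to be aspherical.

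The idea for Theorem \ref{main} is to count a simplex crossing $\partial_1Q$ with a weight that depends on how many of its vertices lie on the far side. The proof in \cite{ku} counts the crossings that cut off one vertex. We also use those that cut off $k\le n/2$ vertices, and each value $k\ge2$ adds $1/k$ to the constant. For Theorem \ref{sharp} we build a chain for which these counts are simultaneously efficient, and we embed it in a complex of large girth in which it cannot be shortened much.

Several ingredients come from elsewhere. Summing cocycles over the vertices of a tree is the method of \cite{bbfipp}. In dimension three, sharp counts of simplices near a boundary were made in \cite{bfp}. The examples use the theory of large complexes of Januszkiewicz and \'Swi\c atkowski \cite{js}, a construction of finite groups due to Otto \cite{ot}, and the reflection construction of Davis \cite{da}.

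\section{Preliminaries}

\subsection{Laminations}\label{lam}

Until the end of Section \ref{proof} we work under the assumptions of Theorem \ref{main}. Put $\Gamma=\pi_1M$. A {\em region} is a component $B$ of the preimage of $N$ in $\tM$. It is simply connected by (E1).

By (E2), each boundary leaf $\lambda$ of $B$ is properly embedded, so it separates $\tM$. Let $H_\lambda$ be its closed side facing away from $B$. The sets $H_\lambda$ belonging to $B$ are disjoint and locally finite, and their complement is $B^\circ=B-\widetilde\F$. If $B\ne B'$, let $\mu\subset B$ and $\mu'\subset B'$ be the boundary leaves facing the other region. Then
\begin{equation}\label{cover}
H_\mu\cup H_{\mu'}=\tM .
\end{equation}

Each cusp $a$ of $q\subset B$ separates $B$. Let $D_a$ be its open side facing away from $q$. Then $B-q$ is the disjoint union of the $D_a$. If $q\ne q'$ lie in $B$, the cusps $a$ of $q$ and $a'$ of $q'$ facing one another satisfy $D_a\cup D_{a'}=B$. By (A3), a boundary leaf which meets both $q$ and $D_a$ contains exactly one face of $q$, and this face meets $a$.

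\subsection{Simplicial volume and cocycles}

For a set $X$, let $C_*(X)$ be the real oriented chain complex of the full simplex on $X$, with the $\ell^1$-norm $|\cdot|$. Cochains are alternating functions of tuples, with the supremum norm. We extend them multilinearly to finitely supported probability measures. The tuple $x$ without its $i$-th entry is denoted $\partial_ix$.

If a group $G$ acts on $X$, the homology of the coinvariants $C_*(X)_G$ carries a seminorm. We use two standard facts (\cite{gr}; see \cite{fr} for the dual statements in bounded cohomology).

\smallskip\noindent
(B1) An equivariant map between $G$-sets with amenable stabilizers preserves this seminorm.

\smallskip\noindent
(B2) If $X$ is the vertex set of the universal covering of a finite connected complex $P$ and $G=\pi_1P$, then the seminorm of a simplicial cycle of $P$ is the Gromov norm of its homology class. In particular, maps inducing isomorphisms on $\pi_1$ preserve the Gromov norm.

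\section{Projecting to faces}\label{faces}

Let $e$ be a face of $q\subset B$, lying in the leaf $\lambda$, with stabilizer $\Gamma_e$. Let $X_e$ be the set whose elements are the points of $q$, the cusps of $q$, and the faces of $q$ other than $e$. By (A1) and the assumption on $\partial_0Q$, the group $\Gamma_e$ acts on $X_e$ with amenable stabilizers.

As $\Gamma$ acts freely on $\tM$, there is an equivariant family of set-theoretic retractions $r_\lambda:H_\lambda\to\lambda$. Define $\pi_e:\tM\to X_e$ as follows.
\begin{itemize}
\item For $x\in B^\circ\cup\lambda$, put $\pi_e(x)=x$ if $x\in q$, and $\pi_e(x)=a$ if $x\in D_a$.
\item On $H_\lambda$, put $\pi_e=\pi_e\circ r_\lambda$.
\item For another boundary leaf $\mu$ of $B$, the map $\pi_e$ is constant on $H_\mu$. If $\mu\subset D_a$, its value is $a$. If $\mu$ contains a face $e'$ of $q$, its value is the cusp meeting both $e$ and $e'$ when there is one, and $e'$ otherwise.
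\end{itemize}
This is well defined by (A2) and (A3). By construction:

\smallskip\noindent
(P) If the cusp $a$ meets $e$, then $\pi_e=a$ on $D_a$, and on $H_\mu$ for each boundary leaf $\mu\ne\lambda$ that meets $D_a$.

\begin{lem}\label{sameleaf}
Given three points of $\tM$ and a boundary leaf $\lambda$, there is at most one face $e\subset\lambda$ for which their images under $\pi_e$ are distinct.
\end{lem}
\begin{proof}
Distinct faces $e,e'\subset\lambda$ belong to distinct $q,q'$. The cusps $a,a'$ facing one another meet $e,e'$ respectively. By (P) and $D_a\cup D_{a'}=B$, each point $x$ satisfies $\pi_e(x)=a$ or $\pi_{e'}(x)=a'$.
\end{proof}

\begin{lem}\label{away}
Let $U$ be a lifted chart as in (E2), or a component of $\partial\tM$. Then $U\cap B$ is connected or empty. If $U$ meets $\lambda$ and misses $q$, then $\pi_e$ is constant on $U-H_\lambda$.
\end{lem}
\begin{proof}
The first claim holds because $U$ is connected and meets each boundary leaf of $B$ in a connected or empty set. In the second claim, $U\cap B$ therefore lies in one $D_a$, and $a$ meets $e$. Each point of $U-H_\lambda$ lies in $U\cap B$, or in some $H_\mu$ where $\mu\ne\lambda$ meets $U\cap B$. Apply (P).
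\end{proof}

Enlarge $Q$ to $Q^+$ by a collar of $\partial_0Q$ in $R$, and write $q^+,e^+$ accordingly. Subdivide the charts in (E2) until none meets both $Q$ and $\partial_0Q^+$. Triangulate $M$ so that each simplex lies in a chart, $Q^+$ and $\partial_0Q^+$ are subcomplexes, and $\partial_1Q^+$ is a full subcomplex. Let $z_e$ be the fundamental chain of $e^+/\Gamma_e$, with the boundary orientation. By (P), $\pi_ez_e$ is a cycle in $C_{n-1}(X_e)_{\Gamma_e}$.

\begin{lem}\label{omega}
There is a $\Gamma$-invariant family of $(n-1)$-cocycles $\omega_e$ on the sets $X_e$ with $\|\omega_e\|\le1$ and
$$\sum_{e\bmod\Gamma}\omega_e(\pi_ez_e)\ge\|\partial Q\|.$$
\end{lem}
\begin{proof}
Let $X'_e$ consist of the points of $e$ and the components of $\partial e$. Sending each vertex of $e^+-e$ to the adjacent component of $\partial e$ turns $z_e$ into a cycle $z'_e$ on $X'_e$. The natural map $X'_e\to X_e$ takes $z'_e$ to $\pi_ez_e$. By (B1) these cycles have the same seminorm.

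Let $P$ be a component of $\partial Q$. Let $X_P$ consist of the points of $\widetilde P$ and the components of the preimage of $\partial_0Q$ in $\widetilde P$. Its stabilizers in $\pi_1P$ are amenable. A face $e$ lying over $P$ is simply connected, so it lifts to $\widetilde P$, and this gives an equivariant map $X'_e\to X_P$. The sum of the images of the $z'_e$ is the image, under an equivariant map of vertices, of the fundamental cycle of the corresponding component of $\partial Q^+$. (The simplices of $\partial_0Q^+$ are collapsed.) By (B1) and (B2), this sum has seminorm $\|P\|$.

Hence the seminorms of the $\pi_ez_e$ add up to at least $\|\partial Q\|$. The Hahn--Banach theorem gives $\omega_e$ for one face in each orbit.
\end{proof}

\section{Proof of Main Theorem}\label{proof}

\subsection{Motivating example}

Let $\F$ be a closed hypersurface and $Q=N$. The $n+1$ vertices of a simplex in $\tM$ span a subtree of the dual tree. If it is a star with $n+1$ legs, the simplex contributes to $n+1$ faces, cutting off one vertex at each. This forces the weight $\frac1{n+1}$. Suppose instead that a face cuts off $k\ge2$ vertices. These have the same projection to every other face of the same region, so the simplex contributes nothing there. Its contribution to the given face is a sum of $k$ terms, and we can afford the weight $\frac1k$. Only for $k=\frac{n+1}2$ must this weight be shared with a second region.

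\subsection{Proof}

Put $w_1=\frac1{n+1}$, $w_k=\frac1k$ for $2\le k\le\frac n2$, and $w_k=\frac1{n+1}$ for $k=\frac{n+1}2$. All other $w_k$ are zero. Let $\phi(k)=w_1+\dots+w_k$, so that $\phi(0)=0$ and $\phi(n)=c_n$.

For a tuple $x$ in $\tM$, let $k_\lambda(x)$ be the number of its entries in $H_\lambda$. For a face $e\subset\lambda$ define
$$\beta_e=\phi(k_\lambda)\,\pi_e^*\omega_e,\qquad \Theta_\lambda=\sum_{e\subset\lambda}d\beta_e,\qquad \Theta=\sum_\lambda\Theta_\lambda.$$
Since $\omega_e$ is a cocycle, for $x=(x_0,\dots,x_n)$ and $k=k_\lambda(x)$ we have
\begin{equation}\label{formula}
d\beta_e(x)=-w_k\sum_{i:\,x_i\in H_\lambda}(-1)^i\,\pi_e^*\omega_e(\partial_ix).
\end{equation}
This vanishes unless $1\le k\le\frac{n+1}2$, in which case at least two entries lie outside $H_\lambda$. It also vanishes if two entries outside $H_\lambda$ have the same image under $\pi_e$.

\medskip\noindent
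{\bf Claim 1:} {\em For each $x$ the sum defining $\Theta(x)$ is finite, and $|\Theta(x)|\le1$.}

\smallskip
By Lemma \ref{sameleaf}, for each $i$ at most one face in $\lambda$ has $\pi_e^*\omega_e(\partial_ix)\ne0$. So $|\Theta_\lambda(x)|\le kw_k\le1$. Call $\lambda$ active if some $d\beta_e(x)$ with $e\subset\lambda$ is nonzero. Then $1\le k_\lambda\le\frac{n+1}2$, and $k_\mu\le1$ for all other boundary leaves $\mu$ of the same region.

If at most one leaf is active, we are done. If several leaves are active and all belong to one region, then each has $k_\lambda=1$. Their sets $H_\lambda$ are disjoint, so there are at most $n+1$ of them, each contributing at most $\frac1{n+1}$.

Finally let $\lambda,\lambda'$ be active leaves of different regions. By (\ref{cover}) we have $k_\mu+k_{\mu'}\ge n+1$. This forces $\mu=\lambda$, $\mu'=\lambda'$ and $k_\lambda=k_{\lambda'}=\frac{n+1}2\ge2$, and $H_\lambda,H_{\lambda'}$ contain complementary sets of entries. A third active leaf would have to belong to a third region and cut off a set complementary to both, which is impossible. Each of $\lambda,\lambda'$ contributes at most $\frac12$. This proves Claim 1.

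\medskip
So $\Theta$ is an invariant cocycle of norm at most one. By (\ref{formula}) and Lemma \ref{away}, it vanishes on tuples in a component of $\partial\tM$. Evaluating it on the vertices of lifted simplices gives a singular cocycle of $(M,\partial M)$ of norm at most one.

\medskip\noindent
{\bf Claim 2:} {\em $\Theta([M,\partial M])=c_n\sum_{e\bmod\Gamma}\omega_e(\pi_ez_e)$.}

\smallskip
We use the triangulation of Section \ref{faces}. Let $\sigma$ be an $n$-simplex of $\tM$ with $d\beta_e(\sigma)\ne0$, and let $U\supset\sigma$ be a lifted chart. Then $\sigma$ has vertices in $H_\lambda$ and outside it. By Lemma \ref{away}, $U$ meets $q$, and the connected set $U\cap B$ lies in $q^+$. So $\sigma\cap\lambda=\sigma\cap e^+$ is a nonempty proper subsimplex of $\sigma$. Its complement in $\sigma$ is connected and therefore misses $H_\lambda$. Hence the interior of $\sigma$ meets $U\cap B$, and $\sigma\subset q^+$.

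Let $A_e$ be the sum, modulo $\Gamma_e$, of the $n$-simplices of $q^+$ which meet $e^+$. We have shown that
$$\Theta([M,\partial M])=\sum_{e\bmod\Gamma}\beta_e(\partial A_e).$$
The chain $\partial A_e$ has three parts. The first is $z_e$, where $k_\lambda=n$. The second consists of simplices disjoint from $e^+$, where $k_\lambda=0$. The third consists of simplices over $\partial_0Q^+$ which meet $e^+$, and on each of these $\pi_e$ is constant by (P). Thus $\beta_e(\partial A_e)=c_n\omega_e(\pi_ez_e)$. This proves Claim 2.

\medskip
Theorem \ref{main} follows from the two claims and Lemma \ref{omega}. \qed

\section{Large complexes}

The next three sections prove Theorem \ref{sharp}. Paths and distances in a simplicial complex are taken in its 1-skeleton. For a vertex $p$, let $\Lk(p)$ be the set of its neighbours (or the subcomplex they span), and $\St(p)=\Lk(p)\cup\{p\}$.

\subsection{Definitions}

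A complex is {\em $k$-large} if it is flag and has no induced cycle of length $4,\dots,k-1$. This property passes to links. We use the following result (\cite{js}, Sections 1, 2 and 4).

\smallskip\noindent
(JS) Let $k\ge7$. A connected, simply connected, finite-dimensional complex with $k$-large vertex links is $k$-large and contractible. Its 1-skeleton is $\delta$-hyperbolic for a universal constant $\delta$.

\smallskip
A graph is {\em chordal} if it has no induced cycle of length at least four. Fewer than $k$ vertices of a $k$-large complex always span a chordal graph. Finite chordal graphs have the following standard properties (see \cite{go}, Chapter 4).

\smallskip\noindent
(C1) A minimal set separating two given vertices is a clique.\\
(C2) If $U$ is connected, $S$ is a clique disjoint from $U$, and each vertex of $S$ has a neighbour in $U$, then some vertex of $U$ is adjacent to all of $S$.\\
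(C3) If the graph is connected, its flag complex is contractible.

\smallskip\noindent
For (C2), represent the graph by subtrees of a tree and use the Helly property. For (C3), remove simplicial vertices one at a time. We also note:

\smallskip\noindent
(L) In a $k$-large complex, if $u,v\in\Lk(p)$ are joined by a path of length at most $k-3$ with interior outside $\St(p)$, then they are equal or adjacent.

\smallskip\noindent
Otherwise a shortest such path forms an induced cycle with $p$. In a chordal graph (L) holds for paths of any length. The next lemma is the familiar bounded geodesic image property.

\begin{lem}\label{bgi}
There is a universal integer $b\ge1$ such that the following holds in each complex as in (JS). Let $j\in\{0,1\}$, and let a geodesic $[x,y]$ avoid the ball of radius $j$ about $p$. Let $x',y'$ be at distance $j+1$ from $p$ on geodesics $[p,x],[p,y]$. Then $x',y'$ are joined outside this ball by a path of length at most $b$. If $j=0$ and $k\ge b+3$, the path can be taken in $\Lk(p)$.
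\end{lem}
\begin{proof}
Take $\delta$ to be an integer such that triangles are $\delta$-thin in the tripod sense, and put $t=j+\delta+2$. Continue from $x'$ along $[p,x]$ to the vertex $x''$ at distance $\min(t,d(p,x))$ from $p$, and define $y''$ likewise. If the Gromov product $(x|y)_p$ is at least $t$, then $d(x'',y'')\le\delta$. Otherwise each of $x'',y''$ is an endpoint of $[x,y]$, or is at distance $t$ from $p$ and within $\delta$ of $[x,y]$. We then join them through a segment of $[x,y]$ of length at most $2(t+\delta)$. All these paths avoid the ball. The last claim follows from (L).
\end{proof}

For sets of vertices $X,C$ in a graph, let $A_C(X)$ be the set of vertices at which paths starting in $X$ first meet $C$.

\begin{lem}\label{finite}
Let $X$ be a finite set of vertices in a possibly infinite chordal graph with cliques of bounded size. For all but finitely many maximal cliques $C$, the set $A_C(X)$ is empty or has a common neighbour outside $C$.
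\end{lem}
\begin{proof}
We use induction on the bound, starting with the empty graph. Enlarge $X$ so that it meets each component in a connected or empty set. If $C\cap X=\emptyset$, apply (C2) to $X$ together with finitely many paths.

It remains to treat the cliques containing a fixed $v\in X$. By (L), the set $X'=A_{\Lk(v)}(X-v)$ is a finite union of cliques, hence finite. Using (L) to shortcut excursions from $\Lk(v)$, we get $A_C(X)\subset\{v\}\cup A_{C-v}(X')$, where the last set is formed in $\Lk(v)$. By induction, with finitely many exceptions this last set is empty or has a common neighbour in $\Lk(v)-C$. If it is empty, any vertex of $\Lk(v)-C$ will do, and there is one unless $C=\St(v)$.
\end{proof}

\subsection{Finite groups without short coset cycles}

Let $I$ be a finite set and $\Phi$ the free product of groups $\langle s_i\rangle$, $i\in I$, of order two. For a quotient $G$ of $\Phi$ and $\alpha\subset I$, let $G_\alpha=\langle s_i:i\in\alpha\rangle$. A {\em coset} will mean a set $gG_\alpha$. The following lemma and its proof follow Otto \cite{ot}; compare also \cite{js}.

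\begin{lem}\label{groups}
Let $k\ge5$. Each action of $\Phi$ on a finite set factors through a finite quotient $G$ such that\\
i) $G_\alpha\cap G_\beta=G_{\alpha\cap\beta}$ for all $\alpha,\beta$,\\
ii) pairwise intersecting cosets have a common element,\\
iii) the intersection graph of a family of cosets has no induced cycle of length $4,\dots,k-1$.
\end{lem}
\begin{proof}
Let $G$ be a finite quotient. Take cosets $C_1,\dots,C_l$ of subgroups $G_{\alpha_1},\dots,G_{\alpha_l}$, with $l\le k$. Take cosets $O_i\subset C_i\cap C_{i+1}$ of $G_{\alpha_i\cap\alpha_{i+1}}$ with $O_{i-1}\cap O_i=\emptyset$. The associated {\em string} is the disjoint union of the $C_i$, with the two copies of each $O_i$ identified. Its rank is $\max|\alpha_i|$. The group $\Phi$ acts on the string: $s_c$ acts by right multiplication on each $C_i$ with $c\in\alpha_i$, and fixes all other points.

Suppose that the actions on all strings of rank less than $j$ factor through $G$. (For $j=1$ this is automatic.) Strings of length two then show that i) holds for $|\alpha|,|\beta|<j$, hence for any two subsets of a set of size $j$.

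Consider a string of rank at most $j$ and a set $\alpha$ with $|\alpha|\le j$. A coset of $G_{\alpha\cap\alpha_i}$ in $C_i$ meets $O_i$ in at most one coset of $G_{\alpha\cap\alpha_i\cap\alpha_{i+1}}$, and similarly for $O_{i-1}$. So each $\Phi_\alpha$-orbit is a coset of $G_\alpha$ or a string of rank less than $j$. In both cases $\Phi_\alpha$ acts on it through $G_\alpha$.

Let $G'$ be the quotient of $\Phi$ acting faithfully on the union of $G$ and all its strings of rank at most $j$. We have shown that $G'_\alpha\to G_\alpha$ is bijective for $|\alpha|\le j$. So each string of $G'$ of rank at most $j$ is isomorphic to one of $G$, and $G'$ acts on it. Starting from the given action and iterating, we reach a finite quotient $G$ which acts on all its strings of rank less than $|I|$. It satisfies i).

Suppose that $C_1,\dots,C_l$ form an induced cycle with $4\le l<k$, or that $l=3$ and they intersect pairwise without a common element. Choose $x_i\in C_i\cap C_{i+1}$ cyclically, and form the string with $x_i\in O_i$ for $1\le i<l$. The product of the elements $x_{i-1}^{-1}x_i\in G_{\alpha_i}$ is trivial. But it moves a point of $C_1$ into $C_l$, and these are disjoint in the string. This proves iii), and ii) for three cosets. The general case of ii) follows by induction, since nonempty intersections of cosets are cosets.
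\end{proof}

\subsection{Reflection in simplices}

\begin{cons}\label{mirror}
Let $L$ be a finite connected $k$-large complex and $E$ a nonempty set of simplices, called {\em mirrors}. Apply Lemma \ref{groups} with $I=E$, each generator swapping two points. We get a group $G$ with a character $\sgn$ equal to $-1$ on the generators. Let $E(v)$ be the set of mirrors containing the vertex $v$. Define $U(L)$ by taking copies $(g,L)$ for $g\in G$, and identifying $(g,v)$ with $(h,v)$ whenever $g^{-1}h\in G_{E(v)}$.
\end{cons}

The complex $U(L)$ is connected. It retracts simplicially onto each copy, so the copies are full subcomplexes. By i), the intersection of two distinct copies is contained in a mirror. If each simplex of a chain $z$ lies in a mirror, then pairing $g$ with $gs_\sigma$ gives
\begin{equation}\label{cancel}
\sum_{g\in G}\sgn(g)\,(g,z)=0.
\end{equation}

\begin{lem}\label{large}
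$U(L)$ is $k$-large.
\end{lem}
\begin{proof}
Each vertex determines a coset, and a set of vertices lies in one copy if and only if these cosets have a common element. By ii), each clique lies in one copy, so $U(L)$ is flag.

Let $\gamma$ be an induced cycle of length $4,\dots,k-1$. The intersection graph $J$ of the cosets of its vertices contains $\gamma$, and is chordal by iii). It is not complete, since $\gamma$ cannot lie in one copy. Let $S$ be a minimal set separating two vertices of $J$. By (C1) and (C2), there are vertices $x,y$, nonadjacent in $J$, such that $S\cup\{x\}$ and $S\cup\{y\}$ are cliques of $J$. So $S$ lies in two distinct copies, and is a clique of $U(L)$. But an induced cycle cannot be separated by a clique.
\end{proof}

\section{Bounded cocycles on reflected cones}

\subsection{Definition of the cocycles}

Fix $d\ge3$. Let $K$ be a finite connected $k$-large complex with vertex set $V$, and let its mirrors have at most $d+1$ vertices. Let $\Sigma K=U(p*K)$, where the cone $p*K$ has the same mirrors as $K$, and let $Y$ be the universal covering of $\Sigma K$. The lifts of the cone points are called {\em apexes}, and are again denoted by $p,q,\dots$. They are pairwise nonadjacent. Each has a sign, and its star is identified with $\{p\}\cup V$. A simplex in $\St(p)$ with a common neighbour outside $\St(p)$ also lies in the star of a second apex, and therefore in a mirror.

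Call a $d$-cocycle $\theta$ on the set $\{p\}\cup V$ {\em admissible} if
$$\theta(v,v',u_1,\dots,u_{d-1})=0$$
whenever $\{v,u_1,\dots,u_{d-1}\}$ and $\{v',u_1,\dots,u_{d-1}\}$ each lie in a mirror. In particular $\theta$ vanishes on tuples in one mirror. Fix such a $\theta$.

For an apex $p$ and a vertex $y$ we define a {\em gate} $g_p(y)$. If $y\in\St(p)$, it is $y$. Otherwise it is the least vertex at distance two from $p$ on a geodesic from $p$ to $y$, for an equivariant choice of orderings of the spheres of radius two.

For $t\ge1$ define $S_p^t(y)=\{y\}$ if $y\in\St(p)$. Otherwise let $S^t_p(y)$ be the set of vertices at which paths of length at most $t$ starting from $g_p(y)$ first meet $\St(p)$. These sets are nonempty, increase with $t$, and depend only on the gate. Let $\rho_p^t(y)$ be the uniform probability measure on $S_p^t(y)$, and put
$$\Omega^t(x_0,\dots,x_d)=\sum_p\sgn(p)\,\theta\big(\rho_p^t(x_0),\dots,\rho_p^t(x_d)\big).$$
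An apex is {\em active} for $(x,t)$ if its term is nonzero. We consider $\Omega^t$ only when $k$ exceeds a suitable bound, which depends only on $t$ and $\dim K$ and tends to infinity with $t$.

\begin{lem}\label{basic}
a) For $y\notin\St(p)$, the set $S_p^t(y)$ lies in a mirror.\\
b) For any choice of geodesics $[x_0,x_i]$, the star of each active apex meets one of them. Hence $\Omega^t$ is a well-defined invariant cocycle.\\
c) On simplices of $Y$, the value of $\Omega^t$ is independent of $t$ and at most $\|\theta\|$ in absolute value. For a simplex $\tau$ of $\Lk(p)$, we have $\Omega^t(p,\tau)=\sgn(p)\theta(p,\tau)$.
\end{lem}
\begin{proof}
a) The set is a clique by (L), so it has at most $\dim K+1$ elements. One defining path for each element gives a set of fewer than $k$ vertices. By (C2) there is a common neighbour outside $\St(p)$.

b) If $\St(p)$ misses these geodesics, Lemma \ref{bgi} shows that all $S^t_p(x_i)$ lie in $S_p^{t+b}(x_0)$, hence in a mirror.

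c) If the simplex $x$ has a vertex $x_j\notin\St(p)$, then all $S^t_p(x_i)$ lie in $S^{t+b}_p(x_j)$, and $p$ is inactive. So only stars containing $x$ contribute. If there are two of these, then $x$ lies in a mirror of each.
\end{proof}

\subsection{Stable scales}

Put $t^+=t+b(t+2)$.

\begin{lem}\label{stable}
Suppose that $S_p^t(y)=S_p^{t^+}(y)$ whenever $p$ is active for $(x,t)$ and $y$ is an entry of $x$ or an active apex. Then $|\Omega^t(x)|\le\|\theta\|$.
\end{lem}
\begin{proof}
Write $S_p=S^t_p$. We may assume that there are two distinct active apexes $p,q$. We claim that each entry $y$ of $x$ satisfies one of the following:

\smallskip
(1) $S_p(y)=S_p(q)$,

(2) $S_q(y)=S_q(p)$,

(3) $S_p(y)\subset S_p(q)$ and $S_q(y)\subset S_q(p)$.

\smallskip\noindent
If $y$ is joined to $q$ outside $\St(p)$ by a concatenation of at most $t+2$ geodesics, then Lemma \ref{bgi} and the hypothesis give (1). The same condition with $p,q$ interchanged gives (2). Suppose that neither condition holds, and let $v\in S_p(y)$. There is a path from $y$ to $v$, consisting of a geodesic and at most $t$ edges, which meets $\St(p)$ only at $v$. Its extension to $p$ must meet $\St(q)$. It cannot do so before $v$, since we could then continue to $q$ outside $\St(p)$. So $v$ is adjacent to $q$, and $v\in S_p(q)$. By symmetry, (3) holds.

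Since $p$ is active, the sets $S_p(x_i)$ are distinct and do not all lie in one mirror. The same holds for $q$, so at most one entry satisfies (2). It follows that there is exactly one index $i=o(p,q)$ with $S_p(x_i)\not\subset S_p(q)$, and that it satisfies (2). Symmetrically, $S_p(x_{o(q,p)})=S_p(q)$. In particular $o(p,q)\ne o(q,p)$.

In the term of $p$, one argument is thus uniform on $S=S_p(q)$, and $d-1$ others are supported in $S$. Since $\theta$ is alternating and $|S|\le d+1$, this term has absolute value at most
$$\frac{|S|-(d-1)}{|S|}\|\theta\|\le\frac2{d+1}\|\theta\|\le\frac12\|\theta\|.$$

It remains to exclude a third active apex $q'$. Put $S'=S_p(q')$. If $S'\subsetneq S$, then both $i=o(p,q)$ and $i=o(q,p)$ have $S_p(x_i)\not\subset S'$, contradicting uniqueness. Likewise $S\subsetneq S'$ is impossible. If $S,S'$ are incomparable, then the arguments of the term of $p$ are the uniform measures on $S$ and $S'$ and $d-1$ measures supported in $S\cap S'$. This term vanishes by admissibility. So $S=S'$, which gives $o(p,q)=o(p,q')$ and $o(q,p)=o(q',p)$. The same holds after permuting $p,q,q'$. Therefore $o(p,q)=o(p,q')=o(q,q')=o(q,p)$, a contradiction.
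\end{proof}

We apply this lemma twice. The first application controls tuples of bounded diameter. The second controls all tuples, under a stronger assumption on $\theta$.

\begin{pro}\label{local}
Let $K$ be the full simplex on $V$, with fixed mirrors and fixed admissible $\theta\ne0$. Let $r\ge1$ and $\eps>0$. If $\Sigma K$ is constructed with sufficiently large $k$, then there is a cocycle $\Omega$ on the tuples of diameter at most $r$ in $\Sigma K$ which agrees with $\Omega^1$ on simplicial cycles and has $\|\Omega\|\le\|\theta\|+\eps$.
\end{pro}
\begin{proof}
By (C3), loops of length less than $k$ are null-homotopic. So tuples of diameter at most $3r$ lift to $Y$ with the same diameter, uniquely up to deck transformations, and $\Omega^t$ is defined on them. By the Hahn--Banach theorem, it suffices to prove $\Omega^1(z)\le(\|\theta\|+\eps)|z|$ for each $d$-cycle $z$ made of tuples of diameter at most $r$.

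Choose a geodesic for each pair of vertices. The geodesics between the entries of such a tuple span a subcomplex of bounded size, which is contractible by (C3). Acyclic carriers give a simplicial cycle $z'$, and a chain $h$ of tuples of diameter at most $3r$, with
$$z-z'=\partial h,\qquad |h|\le A|z|.$$
Here $A$ depends only on $r$ and $d$, because the carriers have finitely many isomorphism types.

Call a $(d+2)$-tuple {\em $t$-bad} if $\Omega^t$ is defined and exceeds $\|\theta\|$ in absolute value on one of its faces. Let $\bar\Omega^t$ be $\Omega^t$ with its values truncated to $[-\|\theta\|,\|\theta\|]$. By Lemma \ref{basic}c),
$$\Omega^1(z)=\Omega^1(z')=\bar\Omega^t(z')=\bar\Omega^t(z)-d\bar\Omega^t(h).$$
The cochain $d\bar\Omega^t$ is supported on $t$-bad tuples and has norm at most $(d+2)\|\theta\|$.

Suppose that the desired inequality fails for cycles $z_j$ with $|z_j|=1$, in complexes with $k_j\to\infty$. Let $\mathcal T$ be the disjoint union over $j$ of the sets of $(d+2)$-tuples of diameter at most $3r$. The absolute values of the coefficients of $h_j$ define a measure on $\mathcal T$ of mass at most $A$. For each $t$ and all large $j$, it gives mass at least $\eps/((d+2)\|\theta\|)$ to the $t$-bad tuples. Take a weak-$*$ cluster point of these measures on the Stone--\v Cech compactification of $\mathcal T$. It gives at least this mass to the closure of each of the sets of $t$-bad tuples. Hence some ultrafilter on $\mathcal T$ contains these sets for infinitely many $t$. Along it, $k_j\to\infty$.

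Lift the tuples to the universal coverings and form the ultraproduct of the resulting pointed graphs. Let $Y_\infty$ be the component containing the limit tuple $x$. It is chordal, its cliques have at most $|V|+1$ elements, and the stars of its apexes are maximal cliques. The sets $S^t_p(y)$ and the notion of activity pass to $Y_\infty$, because $V$ is a fixed finite set.

Suppose that $p$ is active for some face of $x$ and some $t$. Then $A_{\St(p)}(x)$ contains all $S^t_p(x_i)$. So it does not lie in a mirror, and it has no common neighbour outside $\St(p)$. By Lemma \ref{finite}, these apexes form a finite set $P$. The increasing sets $S^t_p(y)$, for $p\in P$ and $y$ in $P$ or in $x$, are therefore independent of $t$ for large $t$.

Fix such a $t$. By Lemma \ref{basic}b), active apexes lie within distance $3r+1$ of their tuple, so their limits belong to $Y_\infty$, hence to $P$. By \L o\'s's theorem, the hypothesis of Lemma \ref{stable} holds for all faces of almost every tuple. So almost no tuple is $t$-bad. This contradicts the choice of the ultrafilter.
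\end{proof}

\begin{pro}\label{global}
Suppose that $\theta$ vanishes on all tuples in $V$ of diameter at most $4b+2$ in $K$. If $k$ is sufficiently large in terms of $d$, $\dim K$ and $\eps$, then there is an invariant cocycle on the vertex set of $Y$ which agrees with $\Omega^1$ on simplices and has norm at most $(1+\eps)\|\theta\|$.
\end{pro}
\begin{proof}
Such a $\theta$ is admissible. Put $t_1=1$ and $t_{j+1}=t_j^+$. Fix $T$ and a tuple $x$, and let $P$ be the set of apexes active for some $(x,t_j)$ with $j\le T$. We first show that $|P|\le d+2$.

For $y\ne p$, let $f_p(y)$ be a neighbour of $p$ on a geodesic to $g_p(y)$. It belongs to the clique $S^t_p(y)$. So for $p\in P$ the gates $g_p(x_i)$ are distinct, and

\smallskip\noindent
($*$) either $p$ is an entry of $x$, or the vertices $f_p(x_i)$ have diameter greater than $4b$ in $\Lk(p)$.

\smallskip
Let $q\in P-\{p\}$. Say that $p$ {\em hides} $y$ from $q$ if every geodesic from $q$ to $y$ contains $p$. In that case $g_q(y)=g_q(p)$. Otherwise $f_p(y)$ and $f_p(q)$ are within distance $b$ in $\Lk(p)$, by Lemma \ref{bgi}. By ($*$) and the distinctness of the gates at $q$, the apex $p$ hides exactly one entry of $x$ from $q$.

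Suppose that distinct $p,p'\in P-\{q\}$ hide the same $x_i$ from $q$, with $p$ nearer to $q$. A geodesic from $p'$ to $x_i$ avoids $p$, so $x_i\ne p$ and $f_p(x_i)$ is within $b$ of $f_p(p')$. Some entry is hidden by $p$ neither from $q$ nor from $p'$, so $f_p(p')$ is within $2b$ of $f_p(q)$. All $f_p(x_l)$ with $l\ne i$ are within $b$ of $f_p(q)$. This contradicts ($*$). Hence $|P-\{q\}|\le d+1$.

Each set $S^t_p(y)$ increases at most $d$ times as $t$ runs through $t_1,\dots,t_{T+1}$. So Lemma \ref{stable} applies for all but at most $d(d+2)(2d+3)$ values of $j\le T$. For the remaining values, $|\Omega^{t_j}(x)|\le(d+2)\|\theta\|$. The average $\frac1T\sum_{j\le T}\Omega^{t_j}$ has the required properties once $T$ is large in terms of $d$ and $\eps$.
\end{proof}

\section{Sharpness in higher dimensions}

\subsection{An efficient cylinder}

Let $K$ be a complex with vertex set $V$. A {\em cylinder of degree $m$} in $K$ consists of integral simplicial $m$-cycles $F_0\ne0$ and $F_1$, and an integral $(m+1)$-chain $W$ on $V\times\{0,1\}$, such that each tuple of $W$ projects to a simplex of $K$ and
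$$\partial W=F_1\times1-F_0\times0 .$$
Its {\em cost} is $|W|/|F_0|$. Its mirrors are the projections of the tuples of $W$. They have at most $m+2$ vertices.

For an $m$-cochain $\beta$ on $V$, let $\theta_\beta$ be the coboundary of its extension by zero to $\{p\}\cup V$. Thus $\theta_\beta(p,x)=\beta(x)$, and $\theta_\beta=d\beta$ on $V$.

\begin{lem}\label{base}
Let $m\ge2$ and $a_j=\min(j,m+2-j)$. There is a cylinder of degree $m$ and cost $\sum_{j=1}^{m+1}1/a_j$ in a finite complex, together with an $m$-cochain $\beta$ on its vertex set, such that $\beta(F_0)=|F_0|$, the cocycle $\theta_\beta$ is admissible, and $\|\theta_\beta\|\le1+\frac{16}{m+1}$.
\end{lem}
\begin{proof}
{\em The complex.} Let $I=\{0,\dots,m+1\}$. For $1\le j\le m+1$, a {\em type of level $j$} consists of a sign, a set $\Lambda\subset I$ of size $j$, a choice of $a_j$ ``down'' colours in $\Lambda$, and a choice of $a_j$ ``up'' colours in $I-\Lambda$. For a sufficiently divisible $\ell$, take a set with $\ell/a_j$ elements of level $j$, equally distributed among the types.

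Let $1\le j\le m$, $|\Lambda|=j$ and $i\notin\Lambda$. The number of elements of a given sign which have set $\Lambda$ and have $i$ as an up colour is $\ell/\big(2(m+2)\binom{m+1}j\big)$. This is also the number of elements of the opposite sign which have set $\Lambda\cup\{i\}$ and have $i$ as a down colour. Let $s_i$ match these two collections. If $i$ is neither up nor down for an element, let $s_i$ match it with an element whose type differs only in the sign. The down colours at level $1$ and the up colours at level $m+1$ remain unmatched. Take a second copy of the whole set, and in these cases let $s_i$ exchange an element with its copy.

Apply Lemma \ref{groups} with $k=5$ to this action. Let $K_0$ be the nerve of the cosets $gG_{I-\{i\}}$, such a vertex having colour $i$. It is 5-large. Its $(m+1)$-simplices correspond to the elements $g\in G$, and the face $\partial_ig$ opposite colour $i$ lies in exactly $g$ and $gs_i$. Fix an element $x_0$ of level $1$ in the first copy, and give $g$ the type of $x_0g$, with sign $\epsilon(g)$. Label the vertex of colour $i$ of $g$ by $1$ if $i\in\Lambda$, and by $0$ otherwise. This is consistent, since $s_j$ can change $\Lambda$ only at $j$.

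{\em The cylinder.} Order the vertices of each simplex by colour. Let $W=\sum\epsilon(g)g$, summed over the $g$ belonging to the first copy, with the labels as second coordinates. All faces cancel except the down faces at level $1$ and the up faces at level $m+1$. These are labelled entirely by $0$ and entirely by $1$ respectively, and they define $-F_0$ and $F_1$.

Let $n_j$ be the number of simplices of $W$ of level $j$. Counting the faces between consecutive levels gives $a_jn_j=a_{j+1}n_{j+1}$. Since $n_1=|F_0|$, the cost is as stated.

Put $\omega(\partial_ig)=(-1)^i\epsilon(g)u$, where $u=1,-1,0$ according as $i$ is up, down or neither. Both simplices containing a face give it the same value. There are equally many up and down colours, so $\omega$ is a simplicial cocycle. It satisfies $\|\omega\|\le1$ and $\omega(F_0)=|F_0|$.

{\em The cochain.} On simplices put $\beta=\omega$. Suppose that a tuple $(v,v',y)$ of distinct vertices has $v,v'$ as its only nonadjacent pair. The common neighbours of $v,v'$ form a clique $C$, since there are no induced squares, and $|C|\le m+1$. Let $\nu$ be the uniform measure on $C$, and put
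$$\beta(v,v',y)=\omega(\nu,v',y)-\omega(\nu,v,y).$$
Since $y$ has $m-1$ entries, all in $C$, this is at most $\frac4{m+1}$ in absolute value. On all other tuples put $\beta=0$.

On $C\cup\{v,v'\}$ we have $\beta=d\eta$, where $\eta=\omega(\nu,\cdot)$ on cliques and $\eta=0$ otherwise. So $d\beta$ vanishes on tuples with at most one nonadjacent pair, and $\theta_\beta$ is admissible. If a tuple has at least two nonadjacent pairs, then $\beta$ is nonzero on at most four of its faces, and at most one face is a simplex. This gives the bound on $\|\theta_\beta\|$.
\end{proof}

\begin{pro}\label{cyl}
Let $n\ge5$ and $\eps>0$. For all large $k$, some finite connected $k$-large complex $L$ contains a cylinder of degree $n-1$ and cost at most $2(c_{n-2}+2)$, for which the Gromov norm of $[F_0]\in H_{n-1}(L;\mathbb R)$ satisfies
$$\|[F_0]\|\ge|F_0|\Big/\Big(1+\frac{16}{n-2}+\eps\Big).$$
\end{pro}
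\begin{proof}
A cylinder of degree $m$ in $K$ gives one of degree $m+1$ in $\Sigma K$, formed with the mirrors of the cylinder. Writing $p^0,p^1$ for the two labelled copies of $p$, put
$$F_i'=\sum_g\sgn(g)\,(g,p*F_i),\qquad
W'=\sum_g\sgn(g)\,\big(g,\ (p^0,p^1)*(F_0\times0)-p^1*W\big).$$
The boundary of $(p^0,p^1)*(F_0\times0)-p^1*W$ is $p^1*(F_1\times1)-p^0*(F_0\times0)-W$. By (\ref{cancel}), $(F'_0,F'_1,W')$ is a cylinder. The cost increases by at most one. If $\theta_\beta$ is admissible and $\beta(F_0)=|F_0|$, then Lemma \ref{basic}c) gives $\Omega^1(F'_0)=|F'_0|$.

Start from Lemma \ref{base} with $m=n-3$. Regard its cylinder as lying in the full simplex $K$ on its vertex set, and put $K'=\Sigma K$. The dimension of $K'$ does not depend on $k$. Put $r_j=2^j(4b+2)$ and fix a large $T$. Proposition \ref{local}, with $d=n-2$, gives a cocycle $\Omega$ on the tuples of diameter at most $r_T$ in $K'$ with
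$$\Omega(F'_0)=|F'_0|,\qquad\|\Omega\|\le1+\frac{16}{n-2}+\frac\eps3 .$$
Let $\beta_j$ equal $\Omega$ on tuples of diameter at most $r_j$ and zero elsewhere. Put $\beta'=\frac1T\sum_{j=1}^T\beta_j$. Then $\beta'(F_0')=|F_0'|$, and $d\beta'$ vanishes on tuples of diameter at most $4b+2$.

Let $x$ be any $n$-tuple. For all but $\binom n2$ values of $j$, no distance between its entries lies in $(r_j,2r_j]$. Being within distance $r_j$ is then an equivalence relation on the entries. If there is one class, then $d\beta_j(x)=0$. Otherwise at most one face of $x$ lies in a single class, and $|d\beta_j(x)|\le\|\Omega\|$. For the exceptional $j$ we have $|d\beta_j(x)|\le n\|\Omega\|$. Hence $\|\theta_{\beta'}\|\le(1+n^3/T)\|\Omega\|$.

Now put $L=\Sigma K'$, with its cylinder $(F_0'',F_1'',W'')$, and apply Proposition \ref{global} to $\theta_{\beta'}$ with $d=n-1$. Choosing first $T$ and then $k$ large, we get an invariant cocycle on the vertices of $\widetilde L$ which has norm at most $1+\frac{16}{n-2}+\eps$ and takes the value $|F_0''|$ on $F_0''$. By (B2) this gives the bound on the Gromov norm. The cost is at most
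$$2+\sum_{j=1}^{n-2}\frac1{\min(j,n-1-j)}\le2(c_{n-2}+2).\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

Take $L$ and its cylinder $(F_0,F_1,W)$ from Proposition \ref{cyl}, with $k\ge\max(7,b+3)$. Apply Construction \ref{mirror} once more, now with the simplices of $F_0$ and $F_1$ as mirrors. Let $X=U(L)\subset\Sigma L$. Each copy $(g,L)$ is a retract of $X$, so it is $\pi_1$-injective.

\medskip\noindent
{\bf Claim:} {\em Distinct lifts to $\widetilde X$ of copies of $L$ have trivial common stabilizer.}

\smallskip
Attach a cone to each such lift. The resulting complex is simply connected. The link of a cone point is $\widetilde L$, and every other vertex link is a vertex link of $\Sigma L$. So (JS) applies. An element fixing two cone points $p,q$ preserves the set of neighbours of $p$ on geodesics to $q$. By Lemma \ref{bgi} with $x=y=q$, this set is bounded in $\widetilde L$, hence finite. Since $\pi_1L$ acts freely on $\widetilde L$, the element has finite order. But $L$ is a finite aspherical complex, so $\pi_1L$ is torsion-free. This proves the claim.

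\medskip
Let $Z$ be obtained from two copies of $X$ by joining, for each $g$, the two copies of $(g,L)$ by $L\times[0,1]$. This is a graph of spaces with $\pi_1$-injective edge spaces. By the claim, distinct edges of its Bass--Serre tree have trivial common stabilizer.

Realize $W$ by affine simplices in $L\times[0,1]$. By (\ref{cancel}), $\sum_g\sgn(g)(g,W)$ is a cycle in $Z$. Its class $\zeta$ has norm at most $|G|\,|W|$, and its intersection with each middle copy $(g,L)\times\frac12$ is $\pm[F_0]$.

By Thom's theorem, a positive multiple $\ell\zeta$ is represented by a map $f:M\to Z$ from a closed oriented manifold. Make $f$ transverse to the middle copies of $L$, with preimages $F_g$. Since $\dim F_g\ge4$, surgeries on $0$- and $1$-spheres over $L$ make $F_g$ connected and $\pi_1F_g\to\pi_1L$ bijective. We realize these surgeries in $M$ by cutting along $F_g$ and inserting the double of their trace. This does not change $f_*[M]$. Surgeries in the interiors of the two halves of $M$ then make both halves connected, with fundamental groups mapping bijectively to $\pi_1X$.

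Now $f$ induces an isomorphism of graphs of groups. So $F=\bigcup_gF_g$ is $\pi_1$-injective and has the required property of stabilizers. By (B2),
$$\|M\|=\ell\|\zeta\|\le\ell\,|G|\,|W|,\qquad
\|\partial Q\|=2\|F\|=2\ell\,|G|\,\|[F_0]\|>0 .$$
Proposition \ref{cyl} gives
$$\frac{\|M\|}{\|\partial Q\|}\le\Big(1+\frac{16}{n-2}+\eps\Big)(c_{n-2}+2).$$
Since $c_{n-2}<c_n$, the theorem follows by taking $\eps$ small. \qed

\section{Specialization to hypersurfaces and to 3-manifolds}\label{special}

{\bf Hypersurfaces.} A closed embedded $\pi_1$-injective hypersurface $F$ in a closed manifold gives an incompressible lamination after thickening. For $Q=N$ there are no cusps, so (A2) and (A3) are automatic. Theorem \ref{main} therefore gives $\|M\|\ge2c_n\|F\|$ as soon as distinct lifts of $F$ have amenable common stabilizer.

\begin{proof}[Proof of Corollary \ref{geod}]
The lifts of $F$ are disjoint convex hypersurfaces in $\tM$, so $F$ is $\pi_1$-injective. A nontrivial deck transformation has a unique axis, which lies in each lift that it preserves. So it cannot preserve two lifts.
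\end{proof}

\noindent
{\bf Guts.} An essential lamination of a closed 3-manifold is incompressible by \cite{goe}. Its guts $Q$ carry a hyperbolic metric with geodesic boundary $\partial_1Q$ and cusps corresponding to $\partial_0Q$. Disjoint geodesic planes share at most one point at infinity, which gives (A1) and (A2). If (A3) failed, the leaf would leave $q$ and return through the same cusp. A spanning arc of an annulus in $\partial_0Q$ would then be homotopic into a leaf, which is impossible because these annuli are essential. So Theorem \ref{main} applies. Since $\|\partial Q\|=-4\chi(Q)$, the value $c_3=\frac12$ is exactly the constant that \cite{ag} and \cite{ku} reach for hyperbolic manifolds by a limit over polyhedra. For surfaces it is weaker than the constant of \cite{ast}.

Condition (A3) cannot be omitted. Let $S$ be a closed hyperbolic surface, $M=S\times S^1$ and $N=S\times[0,1]$. Let $R$ be a neighbourhood of $(\alpha\times0)\cup(\beta\times1)$, where $\alpha,\beta$ are simple closed curves that fill $S$. All other assumptions of Theorem \ref{main} hold, but $\|M\|=0$ and $\|\partial Q\|=2\|S\|>0$. This lamination is tight, so a condition of this kind must also be understood in \cite{ku}, Theorem 1.

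\end{document}
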